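\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Instability of modes in a partially hinged plate]{An elementary proof of the stability/instability of large modes in a partially hinged plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nonlocal plate model of a bridge deck, Ferreira Jr, Gazzola and Moreira dos Santos showed that the linear stability of a simple mode of large energy is decided by a ratio of wave numbers, through two interlacing sequences of intervals. Their proof depends on a theorem of Cazenave and Weissler about a limit Hill equation. We give a short, self-contained proof which includes the analysis of that equation. One substitution reduces all the intervals to two, and these two are settled by the convexity or concavity of a positive solution. No special functions, series or spectral theory are needed, and the prestressing may be arbitrary.
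\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The deck of a bridge may be described as a plate $\Omega=(0,\pi)\times(-l,l)$, hinged at $x=0$ and $x=\pi$ and free along $y=\pm l$. With the stretching term of Berger \cite{berger}, and with neither damping nor external load, its vertical displacement satisfies
\begin{equation}\label{plate}
\left\{\begin{array}{rl}
U_{tt}+\Delta^2U+\big(P-S\int_\Omega U_x^2\big)U_{xx}=0 & \text{in }\Omega\times(0,\infty),\\[2pt]
U=U_{xx}=0 & \text{for }x\in\{0,\pi\},\\[2pt]
U_{yy}+\sigma U_{xx}=U_{yyy}+(2-\sigma)U_{xxy}=0 & \text{for }y\in\{-l,l\}.
\end{array}\right.
\end{equation}
The parameters are the Poisson ratio $\sigma\in(0,\frac12)$, the prestressing $P$ and an elastic constant $S>0$. Problem \eqref{plate} has time-periodic solutions with separated variables, called \emph{simple modes}. One wishes to know when such a mode can excite another one, since a transfer of this kind, from longitudinal to torsional oscillations, preceded the failure of the Tacoma Narrows Bridge.

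For large energies this question was answered by Ferreira Jr, Gazzola and Moreira dos Santos \cite[Theorem 12]{FGM}. If the mode has wave number $m$ and the perturbation has wave number $n$, then linear stability and instability alternate as $\gamma=n^2/m^2$ crosses the triangular numbers $1,3,6,10,\dots$ After a rescaling, the difficulty lies in the limit problem
\begin{equation}\label{limit}
\vartheta''+\vartheta^3=0,\qquad \zeta''+\gamma\vartheta^2\zeta=0 .
\end{equation}
Its stability intervals are taken in \cite{FGM} from the work of Cazenave--Weissler \cite[Theorem 3.1]{CW} on the nonlinear string. The method of \cite{CW} was also applied to beams in \cite{BBFG}. We refer to \cite{GG} for beams at finite energy and to \cite{Gh,GhGo} for more general Kirchhoff equations.

Problem \eqref{limit} is also familiar from the study of homogeneous potentials. At the triangular numbers it has periodic solutions given by Lam\'e polynomials; see \cite{BMT}. The shortest derivation of its stability intervals that we know goes through a result of Yoshida \cite{Y}, who takes a multiple of $\vartheta^4$ as independent variable and obtains a hypergeometric equation. The monodromy of that equation gives the trace of the Floquet matrix of \eqref{limit} over a period of $\vartheta^2$, namely
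\begin{equation}\label{yoshida}
2\sqrt2\,\cos\Big(\frac\pi4\sqrt{1+8\gamma}\Big);
\end{equation}
see also \cite{LSS} for the formula in this form.

Our purpose is to prove the theorem of \cite{FGM} without any of these results. We neither solve \eqref{limit} nor look for its periodic solutions. Instead, we write $\gamma=r(r+1)/2$ and check, by differentiating twice, that the substitution
\begin{equation}\label{ladder}
\zeta\longmapsto r\vartheta'\zeta-\vartheta\zeta'
\end{equation}
replaces $r$ with $r-2$ and reverses the sign of the trace. Every interval of stability is thereby carried to $0<r<1$, and every interval of instability to $-1<r<0$. In the latter range $\gamma$ is \emph{negative}. This has no meaning for the plate, but it makes the instability evident, because positive solutions are then convex. The whole argument uses only the basic theory of ordinary differential equations.

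The rescaling and the passage to the limit follow \cite{CW,FGM}. The trace criterion and the Sturm comparison that we use are classical, see \cite{MW}, and we include their short proofs. The map \eqref{ladder} is a ladder operator in the spirit of Infeld--Hull \cite{IH}, and it corresponds to known hypergeometric identities; see Remark \ref{rem:hyper}. Our contribution is the observation that this map, used in the original time variable, is enough to determine all the intervals.

The simple modes are introduced in Section \ref{sec:modes}. In Section \ref{sec:statements} we state the theorem and the estimate for \eqref{limit} behind it. Their proofs occupy Sections \ref{sec:prooflimit} and \ref{sec:proofmain}. The results of \cite{FGM} on well-posedness, damping and small energies are not needed and are not discussed here.

\section{Eigenfunctions and simple modes}\label{sec:modes}

Under the boundary conditions in \eqref{plate}, the buckling equation $\Delta^2w+\Lambda w_{xx}=0$ has eigenvalues $\Lambda_{m,i}$, indexed by integers $m,i\ge1$, with smooth eigenfunctions $w_{mi}(x,y)=f_{m,i}(y)\sin(mx)$; see \cite{FG} and \cite[Section 2]{FGM}. These are called longitudinal or torsional according to whether $f_{m,i}$ is even or odd. We choose them orthonormal in $L^2(\Omega)$. Since
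\[
(w_{mi})_{xx}=-m^2w_{mi},\qquad \Delta^2w_{mi}=m^2\Lambda_{m,i}w_{mi},
\]
an integration by parts shows that the functions $(w_{mi})_x/m$ are orthonormal as well.

Fix two pairs $(m,i)\ne(n,k)$ and put
\[
\mu=\Lambda_{m,i}-P,\qquad \nu=\Lambda_{n,k}-P,\qquad \gamma=\frac{n^2}{m^2}.
\]
By direct substitution, $U=\varphi(t)w_{mi}+\psi(t)w_{nk}$ solves \eqref{plate} if and only if
\begin{equation}\label{system}
\left\{\begin{array}{l}
\varphi''+m^2\big[\mu+S(m^2\varphi^2+n^2\psi^2)\big]\varphi=0,\\[3pt]
\psi''+n^2\big[\nu+S(m^2\varphi^2+n^2\psi^2)\big]\psi=0 .
\end{array}\right.
\end{equation}

\begin{definition}[Simple modes]
An $(m,i)$-simple mode is a solution of \eqref{plate} of the form $\varphi(t)w_{mi}$. Its equation and its constant energy are
\begin{equation}\label{mode}
\varphi''+m^2\mu\varphi+Sm^4\varphi^3=0,\qquad
E_0=\frac{(\varphi')^2}{2}+\frac{m^2\mu}{2}\varphi^2+\frac{Sm^4}{4}\varphi^4 .
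\end{equation}
\end{definition}

We shall see that every simple mode of positive energy is obtained, by scaling and translation, from the solution $u_\varepsilon$ of
\begin{equation}\label{duffing}
u''+\varepsilon\mu u+u^3=0,\qquad u(0)=0,\quad u'(0)=1,
\end{equation}
for some $\varepsilon>0$. Let us describe $u_\varepsilon$ for all $\varepsilon\ge0$. The point $(u_\varepsilon,u_\varepsilon')$ moves on
\[
\Gamma_\varepsilon=\big\{(u,v)\in\mathbb R^2;\ v^2+\varepsilon\mu u^2+\tfrac12u^4=1\big\}.
\]
Whatever the sign of $\mu$, the polynomial $1-\varepsilon\mu s-s^2/2$ has one positive and one negative root. Hence $\Gamma_\varepsilon$ is a simple closed curve containing no equilibrium, that is, a single periodic orbit. It meets the axis $u=0$ exactly at $(0,\pm1)$. Thus $u_\varepsilon$ has a first positive zero $\tau_\varepsilon$, and $u_\varepsilon'(\tau_\varepsilon)=-1$. Uniqueness for the Cauchy problem then yields
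\begin{equation}\label{symmetry}
u_\varepsilon(-t)=u_\varepsilon(t+\tau_\varepsilon)=-u_\varepsilon(t)\qquad\forall\,t\in\mathbb R .
\end{equation}
We write $\vartheta=u_0$ and $\tau=\tau_0$. Then $\vartheta>0$ in $(0,\tau)$ and
\begin{equation}\label{theta}
\vartheta''=-\vartheta^3,\qquad \vartheta(0)=\vartheta(\tau)=0,\qquad \vartheta'(0)=1,\qquad \vartheta'(\tau)=-1 .
\end{equation}

\section{Stability of the simple modes with large energy}\label{sec:statements}

As in \cite{FGM}, stability is tested by linearizing the second equation of \eqref{system} at $\psi=0$.

\begin{definition}[Linear stability]
An $(m,i)$-simple mode $\varphi(t)w_{mi}$ is $(n,k)$ linearly stable if the zero solution of
\begin{equation}\label{hill}
\xi''+\big(n^2\nu+Sm^2n^2\varphi(t)^2\big)\xi=0
\end{equation}
is stable, and it is $(n,k)$ linearly unstable otherwise.
\end{definition}

For integers $j\ge0$, the Cazenave--Weissler intervals are
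\[
I_j=\big(j(2j+1),\,(j+1)(2j+1)\big),\qquad K_j=\big((j+1)(2j+1),\,(j+1)(2j+3)\big).
\]

\begin{theorem}[Stability/instability for large energy]\label{main}
Let $S>0$ and $P\in\mathbb R$, let $m,n,i,k$ be positive integers, and let $\gamma=n^2/m^2$. There exists $\overline E>0$ such that every $(m,i)$-simple mode with energy $E_0>\overline E$ is
\begin{enumerate}[i)]
\item $(n,k)$ linearly stable, if $\gamma\in I_j$ for some $j\ge0$;
\item $(n,k)$ linearly unstable, if $\gamma\in K_j$ for some $j\ge0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 12]{FGM}, where it is further assumed that $P<\min\{\Lambda_{m,i},\Lambda_{n,k}\}$. That assumption plays no role below.

Theorem \ref{main} follows from an estimate on a single real function. For $r\in\mathbb R$ set $g(r)=r(r+1)/2$, let $\zeta_r$ be the solution of
\begin{equation}\label{zeta}
\zeta''+g(r)\,\vartheta^2\zeta=0,\qquad \zeta(0)=0,\quad \zeta'(0)=1,
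\end{equation}
and define
\[
D(r)=\zeta_r'(\tau).
\]
Note that $g$ maps $(2j,2j+1)$ onto $I_j$ and $(2j+1,2j+2)$ onto $K_j$.

\begin{proposition}[The limit equation]\label{key}
For every integer $j\ge0$,
\[
|D(r)|<1\quad\text{if }2j<r<2j+1,\qquad |D(r)|>1\quad\text{if }2j+1<r<2j+2 .
\]
\end{proposition}

\section{Proof of the estimate for the limit equation}\label{sec:prooflimit}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
We argue in three steps.

\medskip\noindent
\emph{Step 1.} We claim that
\begin{equation}\label{shift}
D(r-2)=-D(r)\qquad\forall\,r\ne1 .
\end{equation}
Write $\zeta=\zeta_r$ and let
\[
\eta=\frac{r\vartheta'\zeta-\vartheta\zeta'}{r-1}.
\]
We differentiate twice, using $\vartheta''=-\vartheta^3$ and $\zeta''=-g(r)\vartheta^2\zeta$:
\begin{align*}
\eta'&=\vartheta'\zeta'+\frac{g(r)-r}{r-1}\,\vartheta^3\zeta=\vartheta'\zeta'+\frac r2\,\vartheta^3\zeta,\\
\eta''&=\Big(\frac r2-1\Big)\vartheta^3\zeta'+\Big(\frac{3r}2-g(r)\Big)\vartheta^2\vartheta'\zeta
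=-\frac{r-2}{2}\,\vartheta^2\,(r\vartheta'\zeta-\vartheta\zeta').
\end{align*}
The last line says that $\eta''+g(r-2)\vartheta^2\eta=0$. By \eqref{theta} we have $\eta(0)=0$ and $\eta'(0)=1$, so that $\eta=\zeta_{r-2}$. Again by \eqref{theta}, $\eta'(\tau)=-\zeta'(\tau)$, which is \eqref{shift}.

\medskip\noindent
\emph{Step 2.} We claim that
\begin{equation}\label{base}
D>1\ \text{ in }(-1,0),\qquad -1<D<1\ \text{ in }(0,1).
\end{equation}
Let $|r|<1$, so that $g(r)<1$. Then $\zeta=\zeta_r$ is positive in $(0,\tau]$. Otherwise it would have a first zero $t_1\in(0,\tau]$, and integrating $(\vartheta\zeta'-\vartheta'\zeta)'=(1-g(r))\vartheta^3\zeta$ would give the contradiction
\[
0\ge\vartheta(t_1)\zeta'(t_1)=(1-g(r))\int_0^{t_1}\vartheta^3\zeta>0 .
\]
Consequently
\[
D(r)-1=\int_0^\tau\zeta''=-g(r)\int_0^\tau\vartheta^2\zeta
\]
has the sign of $-g(r)$. Thus $D>1$ in $(-1,0)$ and $D<1$ in $(0,1)$. Finally, if $r\in(0,1)$, then $1-r\in(0,1)$ and $g(r-2)=g(1-r)$, so that \eqref{shift} gives
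\[
D(r)=-D(r-2)=-D(1-r)>-1 .
\]

\medskip\noindent
\emph{Step 3.} We combine \eqref{shift} and \eqref{base}. If $2j<r<2j+1$, then $|D(r)|=|D(r-2j)|<1$. If $2j+1<r<2j+2$, then $|D(r)|=|D(r-2j-2)|>1$.
\end{proof}

\begin{remark}\label{rem:hyper}
We record how this argument relates to that of \cite{Y}; nothing in this remark is used in the proofs. Near $t=0$ one has
\[
\zeta_r=\vartheta\,F\Big(\frac{1-r}4,\frac{2+r}4;\frac54;\frac{\vartheta^4}2\Big),
\]
where $F$ is the hypergeometric function. In these terms, the identity $\eta=\zeta_{r-2}$ is the formula $(s\frac{d}{ds}+a)F(a,b;c;s)=aF(a+1,b;c;s)$ followed by Euler's transformation; see \cite[15.2.3 and 15.3.3]{AS}. The variable $s=\vartheta^4/2$ degenerates at each zero of $\vartheta\vartheta'$, which is why the hypergeometric approach has to connect solutions between singular points. In the variable $t$ there are no singular points, and no such connection is required. On the other hand, \eqref{yoshida} gives the exact value of $2D(r)$, whereas we obtain only the inequalities that Theorem \ref{main} needs.
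\end{remark}

\section{Proof of stability/instability for large energy}\label{sec:proofmain}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\varphi(t)w_{mi}$ be a simple mode with energy $E_0>0$.

\medskip\noindent
\emph{Step 1. Rescaling.} Set $\varepsilon=(2SE_0)^{-1/2}$ and $\omega=m/\sqrt\varepsilon$, and define $u$ and $z$ by
\[
\varphi(t)=\frac{\omega}{m^2\sqrt S}\,u(\omega t),\qquad \xi(t)=z(\omega t).
\]
The two identities in \eqref{mode} become $u''+\varepsilon\mu u+u^3=0$ and $(u,u')\in\Gamma_\varepsilon$. Hence $u$ is a translate of $u_\varepsilon$. A translation of time does not affect stability, so we may assume that $u=u_\varepsilon$. Then \eqref{hill} becomes
\begin{equation}\label{hilleps}
z''+\gamma\big(\varepsilon\nu+u_\varepsilon^2\big)z=0 .
\end{equation}
Let $z_\varepsilon$ be the solution of \eqref{hilleps} with $z_\varepsilon(0)=0$ and $z_\varepsilon'(0)=1$, and put $d_\varepsilon=z_\varepsilon'(\tau_\varepsilon)$.

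\medskip\noindent
\emph{Step 2. Equation \eqref{hilleps} is stable if $|d_\varepsilon|<1$ and unstable if $|d_\varepsilon|>1$.} By \eqref{symmetry}, the coefficient in \eqref{hilleps} is even and $\tau_\varepsilon$-periodic. Let
\[
M=\begin{pmatrix}a&b\\c&d_\varepsilon\end{pmatrix}
\]
be the matrix that sends $(z(0),z'(0))$ to $(z(\tau_\varepsilon),z'(\tau_\varepsilon))$. The Wronskian is constant, so $\det M=1$. The matrix that sends the data at time $0$ to the data at time $-\tau_\varepsilon$ equals $M^{-1}$, by periodicity. It also equals $JMJ$, with $J=\operatorname{diag}(1,-1)$, because $z(-t)$ is a solution whenever $z(t)$ is. Comparing the upper left entries, we find $d_\varepsilon=a$. Therefore the eigenvalues of $M$ are the roots of
\[
\rho^2-2d_\varepsilon\rho+1=0 .
\]
If $|d_\varepsilon|<1$, they are distinct and have modulus one. Then the powers of $M$ are bounded and, by periodicity, the zero solution is stable. If $|d_\varepsilon|>1$, there is a real eigenvalue with $|\rho|>1$. It gives a nontrivial solution with $z(t+\tau_\varepsilon)=\rho z(t)$, which is unbounded as $t\to+\infty$.

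\medskip\noindent
\emph{Step 3. Passage to the limit.} Let $r>0$ be such that $\gamma=g(r)$. By continuous dependence in \eqref{duffing} and \eqref{hilleps}, as $\varepsilon\to0$ we have $u_\varepsilon\to\vartheta$ and $z_\varepsilon\to\zeta_r$ in $C^1([0,2\tau])$. For each small $h>0$,
\[
\vartheta'>0\ \text{ in }[0,h],\qquad \vartheta>0\ \text{ in }[h,\tau-h],\qquad \vartheta(\tau+h)<0 .
\]
These inequalities also hold for $u_\varepsilon$ when $\varepsilon$ is small, and they force $|\tau_\varepsilon-\tau|<h$. Hence $\tau_\varepsilon\to\tau$ and $d_\varepsilon\to D(r)$.

By Proposition \ref{key}, there exists $\overline\varepsilon>0$, depending only on $\gamma,\mu,\nu$, such that for $0<\varepsilon<\overline\varepsilon$ we have $|d_\varepsilon|<1$ if $\gamma\in I_j$ and $|d_\varepsilon|>1$ if $\gamma\in K_j$. In view of Step 2, the theorem holds with $\overline E=1/(2S\overline\varepsilon^{\,2})$.
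\end{proof}

\end{document}
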